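\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

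\begin{document}

\title{A dilation inequality for graded and multigraded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Cid-Ruiz, Mohammadi and Monin on the Hilbert functions of graded and multigraded algebras of almost integral type. They rest on one observation: a set of lattice points that has been dilated by $n$ leaves room for a cube of $n^q$ lattice points at each of its elements. This gives the existence of the volume, over any field and for reduced algebras, and the polynomiality of the volume function for decomposable gradings, without any convex geometry. It also gives the formula for the volume function in terms of the global Newton-Okounkov body, without the asymptotic theory of semigroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to derive the main results of Cid-Ruiz, Mohammadi and Monin \cite{CMM} from a single elementary inequality. These results belong to the theory begun by Okounkov \cite{Ok} and developed by Kaveh and Khovanskii \cite{KK} and by Lazarsfeld and Musta\c{t}\u{a} \cite{LM}, which describes the growth of graded algebras that need not be finitely generated.

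Let $\kk$ be a field and $R$ a $\kk$-algebra, and grade $R[t_1,\ldots,t_s]$ by $\deg(t_i)=\ee_i\in\NN^s$. A graded $\kk$-subalgebra $B$ is of \emph{integral type} if it is finitely generated and is a finite module over the $\kk$-algebra generated by $[B]_{\ee_1},\ldots,[B]_{\ee_s}$. The graded $\kk$-subalgebras of such algebras are of \emph{almost integral type}. We write $\dim$ for Krull dimension. The basic theorem concerns the case $s=1$.

\begin{headthm}[{\cite[Theorem A]{CMM}}]\label{thmA}
Let $R$ be reduced, and let $A\subset R[t]$ be of almost integral type with $d=\dim(A)>0$. Then for some integer $m>0$ the sequence $\dim_\kk([A]_{nm})/n^{d-1}$ converges to a positive real number.
\end{headthm}

The usual approach, surveyed in \cite{Bo}, turns $A$ into a semigroup by means of a valuation. One exhausts this semigroup by finitely generated ones, compares each of these with its saturation by a theorem of Khovanskii, and counts lattice points in convex bodies. Over an arbitrary field, Cutkosky \cite{Cu} and the authors of \cite{CMM} apply this to several semigroups, one for each possible dimension of a leaf of the valuation. Chen and Ikoma \cite{CI} treat graded linear series of subfinite type in a function field by way of a subfinite version of Hilbert's fourteenth problem. Recently Cutkosky \cite{Cu26} used intersection theory to remove Okounkov bodies from the study of the limits $\lim e(I_p)/p^d$ for graded families of ideals. That method concerns limits of multiplicities rather than limits of lengths.

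Our proof is as follows. Suppose that $A$ is a domain and $0\ne f\in[A]_1$. Put $V_p=f^{-p}[A]_p$ and $q=d-1$. We show that there is a constant $c$ such that
\begin{equation}\label{eq_main}
\dim_\kk\big((V_{p+c})^n\big)\;\ge\; n^q\,\dim_\kk(V_p)\qquad\text{for all }p,n\ge1.
\end{equation}
The left side is at most $\dim_\kk(V_{n(p+c)})$, so the limit exists by the argument of Fekete's lemma. The reason for \eqref{eq_main} is visible for monomials: if $S\subset\ZZ^q$, then the $n$-fold sum of $S+\{0,1\}^q$ contains the \emph{disjoint} cubes $na+\{0,\ldots,n-1\}^q$, $a\in S$.

The strategy has a well-known model in prime characteristic, where one compares a module with its Frobenius pushforward to prove that Hilbert-Kunz multiplicities exist; see \cite{PT}, and see \cite{DH} for another use of Frobenius to dilate Hilbert functions. Valuations and their leaves are used here as in \cite{KK,Cu,CMM}. Inequality \eqref{eq_main} also bounds $\dim_\kk(V_p)$ from above in terms of the volume (Theorem~\ref{thm_limit}), and bounds of this kind were obtained by other means in \cite{CI}. We have not found \eqref{eq_main} itself, or the resulting proofs, in the literature.

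\subsection{Multigraded algebras of almost integral type}\label{subsec_multi}
Let $R$ be a domain and let $A\subset R[t_1,\ldots,t_s]$ be of almost integral type, with $[A]_{\ee_i}\neq0$ for all $i$. Put $q=\dim(A)-s$. The \emph{volume function} of $A$ is
$$
F_A(\bn)=\lim_{n\to\infty}\frac{\dim_\kk([A]_{n\bn})}{n^q},\qquad \bn\in\ZZ_+^s.
$$
Shrinking $R$, we may suppose that $L=\Quot(R)$ is finitely generated over $\kk$, of transcendence degree $r$. Fix any surjective valuation $\nu:L^*\to\ZZ^r$ that is trivial on $\kk$ and has leaves of bounded dimension (see Section~\ref{sec_prelim}). We view each $[A]_\bm$ as a subspace of $R$.

The \emph{global Newton-Okounkov body} $\Delta(A)$ is the closed convex cone spanned by
$$
\Gamma_A=\{(\nu(a),\bm)\mid 0\ne a\in[A]_\bm\}\subset\ZZ^r\times\NN^s.
$$
Its fibers are $\Delta(A)_x=\{u\in\RR^r\mid(u,x)\in\Delta(A)\}$. For $\bn\in\ZZ_+^s$, the Newton-Okounkov body $\Delta(A^{(\bn)})\subset\RR^r$ of $A^{(\bn)}=\bigoplus_p[A]_{p\bn}$ is the slice at height one of the closed convex cone spanned by $\Gamma_{A^{(\bn)}}$.

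Let $\ell_A$ be the largest dimension of a leaf of one of the spaces $[A]_{p\bn}$, $p\geq1$. Let $\Lambda\subset\ZZ^r$ be the group of differences $\nu(a)-\nu(a')$, where $a,a'$ are non-zero elements of the same $[A]_{p\bn}$. We will see that $\ell_A$ and $\Lambda$ do not depend on $\bn$, and that $\Lambda$ has rank $q$. Finally, $\ind(A)$ is the index of $\Lambda$ in $\ZZ^r\cap\RR\Lambda$, and $\Vol_q$ is the Lebesgue measure on the translates of $\RR\Lambda$ for which $\ZZ^r\cap\RR\Lambda$ has covolume one.

\begin{headthm}[{\cite[Theorem B]{CMM}}]\label{thmB}
The limit $F_A(\bn)$ exists for all $\bn\in\ZZ_+^s$, and the following hold.
\begin{enumerate}[(i)]
\item $\Delta(A)_\bn=\Delta(A^{(\bn)})$ for all $\bn\in\ZZ_+^s$.
\item The formula $F_A(x)=\ell_A\cdot\Vol_q(\Delta(A)_x)/\ind(A)$ gives the unique extension of $F_A$ to $\RR^s_{\ge0}$ that is continuous and homogeneous of degree $q$. If $q\geq 1$, then
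$$F_A(x+y)^{1/q}\ge F_A(x)^{1/q}+F_A(y)^{1/q}\quad\text{for all }x,y\in\RR^s_{\ge0}.$$
\end{enumerate}
\end{headthm}

\subsection{Algebras with decomposable grading}
The grading of $A$ is \emph{decomposable} if $[A]_\bn=[A]_{n_1\ee_1}\cdots[A]_{n_s\ee_s}$ for all $\bn\in\NN^s$. Let $\widetilde A_{[p]}$ be the algebra generated by $[A]_{p\ee_1},\ldots,[A]_{p\ee_s}$, regraded so as to be standard. Let $G_{\widetilde A_{[p]}}$ be the homogeneous part of degree $q$ of its Hilbert polynomial.

\begin{headthm}[{\cite[Theorem C]{CMM}}]\label{thmC}
If $A$ is as in \S\ref{subsec_multi} and has a decomposable grading, then $F_A$ agrees on $\ZZ_+^s$ with a homogeneous polynomial $G_A$ of degree $q$ with non-negative real coefficients. Moreover,
$$
G_A(\bn)=\lim_{p\to\infty}\frac{G_{\widetilde A_{[p]}}(\bn)}{p^q}=\sup_{p\ge1}\frac{G_{\widetilde A_{[p]}}(\bn)}{p^q}\qquad\text{for all }\bn\in\ZZ_+^s.
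$$
\end{headthm}

The proof in \cite{CMM} approximates $A$ in two stages, applying the approximation theorem for semigroups of \cite{KK,LM} at each stage. Here the theorem follows directly from \eqref{eq_main}, whose left side involves only the algebra generated by one graded piece.

\subsection{Multigraded linear series}
The geometric form of these results is a quick consequence.

\begin{headthm}[{\cite[Theorem D]{CMM}}]\label{thmD}
Let $D_1,\ldots,D_s$ be Cartier divisors on a proper variety $X$ over $\kk$. Let $W$ be a graded subalgebra of $\bigoplus_{\bn\in\NN^s}H^0(X,\OO(\sum_i n_iD_i))$ with $[W]_{\ee_i}\ne0$ for all $i$. Then Theorem~\ref{thmB} holds for $W$, with $q=\dim(W)-s$. So does Theorem~\ref{thmC} if the grading of $W$ is decomposable.
\end{headthm}

\subsection{Organization of the paper}
Section~\ref{sec_prelim} contains the classical facts that we need and the passage from $A$ to a family of subspaces of a field. Inequality \eqref{eq_main} and Theorem~\ref{thmA} are proved in Section~\ref{sec_single}. Theorems~\ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections~\ref{sec_multi}, \ref{sec_decomp} and \ref{sec_series}. Section~\ref{sec_decomp} does not depend on Section~\ref{sec_multi}.

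\section{Notation and preliminaries}\label{sec_prelim}

We write $\NN=\{0,1,\ldots\}$, $\ZZ_+=\{1,2,\ldots\}$ and $|\bn|=n_1+\cdots+n_s$, and we compare vectors in $\RR^s$ coordinatewise. For subspaces $E,E'$ of a $\kk$-algebra, $EE'$ is the span of all products and $E^n$ is the $n$-th power in this sense. Of the integral type condition we use only that $B$ is finitely generated and that $\dim_\kk([B]_{\mathbf 0})<\infty$.

\begin{theorem}[Hilbert, van der Waerden; see {\cite[Theorem 4.1]{HHRT}}]\label{thm_hilb}
Let $S$ be a standard $\NN^s$-graded $\kk$-algebra. Then $\dim_\kk([S]_\bn)$ is a polynomial in $\bn$ once all $n_i$ are large, and the homogeneous part of top degree has non-negative coefficients. For $s=1$ and $\dim(S)>0$ the degree is $\dim(S)-1$.
\end{theorem}

In particular, if $U\ni1$ is a finite dimensional subspace of a field extension of $\kk$, then taking $S=\kk[Ut]$ gives
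\begin{equation}\label{eq_growth}
\dim_\kk(U^n)=O\big(n^{\trdeg_\kk\kk(U)}\big).
\end{equation}

The next lemma is known (see \cite{KT}), and we recall the short argument.

\begin{lemma}\label{lem_krull}
If $A$ is a subalgebra of a finitely generated $\kk$-domain $B$, then $\dim(A)=\trdeg_\kk\Quot(A)$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_d\in A$ be a transcendence basis of $\Quot(A)$. A finite chain of primes of $A$ stays strict in some finitely generated subalgebra, so $\dim(A)\le d$. Put $P=\kk[x_1,\ldots,x_d]$. By generic freeness, $B_g$ is free over $P_g$ for some $0\ne g\in P$, hence faithfully flat. By going down, a chain of primes of length $d$ in $P_g$ lifts to $B_g$. Its contraction to $A$ is strict, because its contraction to $P$ is.
\end{proof}

Let $\nu$ be a valuation of a field $K\supset\kk$, trivial on $\kk$, with $\nu(0)=\infty$. The \emph{leaf} of a subspace $E\subset K$ at a value $a$ is
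$$
E[a]=\{x\in E\mid\nu(x)\ge a\}\big/\{x\in E\mid \nu(x)>a\}.
$$
If $E$ is finite dimensional, its non-zero leaves are the successive quotients of a finite filtration, so $\dim_\kk(E)=\sum_a\dim_\kk(E[a])$. If $g\ne0$ and $gE\subset E'$, then multiplication by $g$ embeds $E[a]$ in $E'[a+\nu(g)]$. In particular, all non-zero leaves of $K$ are isomorphic to the residue field $K[0]$. Thus $\nu$ has leaves of bounded dimension exactly when its residue field is finite over $\kk$.

\begin{lemma}\label{lem_val}
A finitely generated extension $K$ of $\kk$ of transcendence degree $q$ has a valuation, trivial on $\kk$, whose value group is isomorphic to $\ZZ^q$ and whose residue field is finite over $\kk$.
\end{lemma}
\begin{proof}
Let $x_1,\ldots,x_q$ be a transcendence basis. The lexicographically least exponent of a polynomial defines a valuation of $\kk(x_1,\ldots,x_q)$ with value group $\ZZ^q$ and residue field $\kk$. A valuation extends to any finite field extension, with finite ramification index and finite residue degree \cite[Chapter VI]{ZS}. The new value group is torsion-free and contains $\ZZ^q$ with finite index, so it is free of rank $q$.
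\end{proof}

We now dehomogenize.

\begin{setup}\label{setup_A}
Let $B$ be a finitely generated $\NN^s$-graded $\kk$-domain with $\dim_\kk([B]_{\mathbf 0})<\infty$. Let $A\subset B$ be a graded subalgebra, and fix $0\ne f_i\in[A]_{\ee_i}$ for $1\le i\le s$. Put $q=\dim(A)-s$, $f^\bm=f_1^{m_1}\cdots f_s^{m_s}$ and
$$
V(\bm)=f^{-\bm}[A]_\bm\subset\Quot(B).
$$
Then $1\in V(\bm)$ and $V(\bm)V(\bm')\subset V(\bm+\bm')$, so $V(\bm)$ increases with $\bm$. Let $K$ be the field of fractions of the ring $\bigcup_\bm V(\bm)$.
\end{setup}

\begin{lemma}\label{lem_upper}
The field $K$ is finitely generated over $\kk$ of transcendence degree $q$. For every $\bn\in\ZZ_+^s$, the spaces $V(p\bn)$ are finite dimensional and $\dim_\kk(V(p\bn))=O(p^q)$.
\end{lemma}
\begin{proof}
We have $\Quot(A)=K(f_1,\ldots,f_s)$, and the $f_i$ are algebraically independent over $K$ for degree reasons. So $\trdeg_\kk K=q$ by Lemma~\ref{lem_krull}. Choose finitely many homogeneous generators $b_j$ of $B$, and let $U$ be the span of $[B]_{\mathbf 0}$ and the elements $b_j/f^{\deg(b_j)}$. Then $V(\bm)\subset U^{|\bm|+1}$. Hence $K$ is a subfield of $\kk(U)$, and so it is finitely generated.

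Let $y_1,\ldots,y_e\in U$ be a transcendence basis of $\kk(U)$ over $K$. The $p^e$ spaces $y_1^{j_1}\cdots y_e^{j_e}V(p\bn)$ with $0\le j_i<p$ form a direct sum inside $U^{(|\bn|+e+1)p}$. By \eqref{eq_growth}, $p^e\dim_\kk(V(p\bn))=O(p^{q+e})$.
\end{proof}

\section{Singly graded algebras of almost integral type}\label{sec_single}

\subsection{The dilation inequality}
By Lemma~\ref{lem_upper}, for each $\bn\in\ZZ_+^s$ the spaces $V_p=V(p\bn)$ satisfy the hypotheses below.

\begin{setup}\label{setup_V}
Let $K$ be a finitely generated extension of $\kk$ of transcendence degree $q$. Let $(V_p)_{p\in\NN}$ be finite dimensional subspaces of $K$ such that
$$
1\in V_p,\qquad V_pV_{p'}\subset V_{p+p'},\qquad K=\Quot\Big(\bigcup_pV_p\Big),\qquad \dim_\kk(V_p)=O(p^q).
$$
Fix a valuation $\nu$ of $K$, trivial on $\kk$, and an identification of its value group with $\ZZ^q$ (Lemma~\ref{lem_val}). Choose $q$ elements of $K$ whose values are the standard basis vectors $\ee_1,\ldots,\ee_q$, and write them over a common denominator. This gives $b\ge1$ and non-zero $z_0,\ldots,z_q\in V_b$ with $\nu(z_i)-\nu(z_0)=\ee_i$ for $1\le i\le q$. Put $c=qb$.
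\end{setup}

\begin{lemma}\label{lem_cube}
For every finite dimensional subspace $E\subset K$, every $n\ge1$ and every $a_0\in\ZZ^q$,
$$
\dim_\kk\big(E\,(V_c)^n\big)\;\ge\; n^q\sum_{a\in\ZZ^q}\dim_\kk\big(E[a_0+na]\big).
$$
\end{lemma}
\begin{proof}
For $j\in\{0,\ldots,n-1\}^q$, the element $w_j=\prod_{i=1}^qz_i^{j_i}z_0^{n-j_i}$ lies in $(V_c)^n$ and has value $qn\,\nu(z_0)+j$. Multiplication by $w_j$ embeds $E[a_0+na]$ in the leaf of $E\,(V_c)^n$ at
$$a_0+qn\,\nu(z_0)+na+j.$$
Different pairs $(a,j)$ give different values, by division with remainder. Now add up the dimensions of these leaves.
\end{proof}

\begin{proposition}\label{prop_dilation}
We have $\dim_\kk\big((V_{p+c})^n\big)\ge n^q\dim_\kk(V_p)$ for all $p,n\ge1$.
\end{proposition}
\begin{proof}
Put $E=(V_p)^n$. If $V_p[a]\ne0$, choose $v\in V_p$ with $\nu(v)=a$. Multiplication by $v^{n-1}$ embeds $V_p[a]$ in $E[na]$. Hence $\sum_a\dim_\kk(E[na])\ge\dim_\kk(V_p)$. Since $E\,(V_c)^n\subset(V_{p+c})^n$, Lemma~\ref{lem_cube} with $a_0=0$ gives the claim.
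\end{proof}

\begin{theorem}\label{thm_limit}
The limit $F=\lim_{p\to\infty}\dim_\kk(V_p)/p^q$ exists and $0<F<\infty$. Moreover, $\dim_\kk(V_p)\le F\cdot(p+c)^q$ for all $p\ge1$.
\end{theorem}
\begin{proof}
Fix $p\ge1$. For $N\geq p+c$, put $n=\lfloor N/(p+c)\rfloor$. Then $V_N\supset(V_{p+c})^n$, so $\dim_\kk(V_N)\ge n^q\dim_\kk(V_p)$. Therefore
$$
\liminf_{N\to\infty}\frac{\dim_\kk(V_N)}{N^q}\;\ge\;\frac{\dim_\kk(V_p)}{(p+c)^q}\;>\;0.
$$
Taking the upper limit as $p\to\infty$ shows that the limit exists. It is finite because $\dim_\kk(V_p)=O(p^q)$.
\end{proof}

In particular, in Setup~\ref{setup_A} the limit $F_A(\bn)$ exists, and is positive and finite, for every $\bn\in\ZZ_+^s$.

\subsection{The case where $R$ is reduced}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $A\subset B\subset R[t]$ with $B$ of integral type. The ring $B$ is reduced and Noetherian, so it has finitely many minimal primes $\pp$, which are homogeneous and intersect in zero. Let $P_1,\ldots,P_h$ be the distinct minimal members of the set of ideals $\pp\cap A$, say $P_i=\pp_i\cap A$. Put $A_i=A/P_i\subset B/\pp_i$ and $d_i=\dim(A_i)$. Since $\bigcap_iP_i=0$, we have $d=\max_id_i$.

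Let $I$ be the set of those $i$ for which $A_i$ is not concentrated in degree zero. For $i\notin I$ we have $d_i=0<d$. For $i\in I$, choose a homogeneous $g_i\in A\setminus P_i$ of positive degree that lies in every $P_j$ with $j\ne i$. Passing to powers, we may assume that all the $g_i$ have the same degree $m$. For $n\ge1$ the map $[A]_{nm}\to\bigoplus_{i\in I}[A_i]_{nm}$ is injective, and its image contains $\bigoplus_{i\in I}g_i[A_i]_{(n-1)m}$. Thus
$$
\sum_{i\in I}\dim_\kk\big([A_i]_{(n-1)m}\big)\;\le\;\dim_\kk\big([A]_{nm}\big)\;\le\;\sum_{i\in I}\dim_\kk\big([A_i]_{nm}\big).
$$
For $i\in I$, the Veronese subalgebras $A_i^{(m)}\subset(B/\pp_i)^{(m)}$ satisfy Setup~\ref{setup_A} with $s=1$ and $f_1$ the class of $g_i$. Also $\dim(A_i^{(m)})=d_i$, since $A_i$ is integral over $A_i^{(m)}$. By Theorem~\ref{thm_limit}, $\dim_\kk([A_i]_{nm})\sim F_i\,n^{d_i-1}$ with $0<F_i<\infty$. Hence $\dim_\kk([A]_{nm})/n^{d-1}$ converges to $\sum_{d_i=d}F_i>0$.
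\end{proof}

\section{Multigraded algebras of almost integral type}\label{sec_multi}

We keep the notation of \S\ref{subsec_multi} and Setup~\ref{setup_A}, so that $K\subset L$. Replacing each $[A]_\bm$ by $V(\bm)$ transforms $\Gamma_A$ by the shear $(u,x)\mapsto(u-\sum_ix_i\nu(f_i),x)$. This translates $\Delta(A)_\bn$ and $\Delta(A^{(\bn)})$ by the same vector, and it preserves $\ell_A$, $\Lambda$ and the volumes of all fibers. We may therefore assume that
$$
\Gamma_A=\{(\nu(v),\bm)\mid 0\ne v\in V(\bm)\}.
$$
Fix $\bn\in\ZZ_+^s$, and put $V_p=V(p\bn)$ and $Q=\{\nu(v)/p\mid p\ge1,\ 0\ne v\in V_p\}$.

\begin{lemma}\label{lem_invariants}
We have $\Lambda=\nu(K^*)$ and $\ell_A=\dim_\kk(K[0])$, independently of $\bn$. The group $\Lambda$ has rank $q$.
\end{lemma}
\begin{proof}
Any finitely many elements of $K$ can be written as fractions with a common denominator, with the numerators and the denominator in one $V_p$. This gives $\Lambda=\nu(K^*)$. Applied to lifts of a basis of $K[0]$, it gives a leaf of some $V_p$ of dimension $\dim_\kk(K[0])$. No leaf of a subspace of $K$ is larger.

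Let $K'$ be a subfield of $L$. Elements of $L^*$ whose values are linearly independent modulo $\nu(K'^*)$ are algebraically independent over $K'$, since the terms of a relation would have distinct values. With $K'=\kk$ this gives $\rank\Lambda\le q$. With $K'=K$ it gives $r-\rank\Lambda\le r-q$.
\end{proof}

So we may use the restriction of $\nu$ to $K$ in Setup~\ref{setup_V}, identifying $\Lambda$ with $\ZZ^q$. All fibers of $\Delta(A)$ lie in $\RR\Lambda=\RR^q$, and the standard Lebesgue measure there is $\vol=\Vol_q/\ind(A)$.

\begin{proposition}\label{prop_fiber}
We have $\Delta(A)_\bn=\Delta(A^{(\bn)})=\overline Q$.
\end{proposition}
\begin{proof}
Clearly $\overline Q\subset\Delta(A^{(\bn)})\subset\Delta(A)_\bn$. Let $u\in\Delta(A)_\bn$. As $\Gamma_A$ is a semigroup, we can write $(u,\bn)=\lim_j(a_j,\bm_j)/N_j$ with $(a_j,\bm_j)\in\Gamma_A$ and integers $N_j\to\infty$. Let $p_j$ be the least positive integer with $p_j\bn\ge\bm_j$. All $n_i$ are positive, so $p_j/N_j\to1$. Since $V(\bm_j)\subset V_{p_j}$, the points $a_j/p_j$ lie in $Q$, and they converge to $u$.
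\end{proof}

We need two classical facts about convex sets in $\RR^q$. First, if $P$ is convex with non-empty interior, then $\#(\ZZ^q\cap pP)/p^q$ tends to $\vol(P)=\vol(\overline P)$, and this volume is finite exactly when $P$ is bounded. Second, for $q\ge1$ the Brunn-Minkowski inequality $\vol(P+P')^{1/q}\ge\vol(P)^{1/q}+\vol(P')^{1/q}$ holds for non-empty compact convex sets \cite{Sch}.

\begin{proposition}\label{prop_volume}
The fiber $\Delta(A)_\bn$ is compact, and $F_A(\bn)=\ell_A\cdot\vol(\Delta(A)_\bn)$.
\end{proposition}
\begin{proof}
Let $P$ be the convex hull of $Q$, so that $\overline P=\Delta(A)_\bn$. It has non-empty interior because it contains the points $\nu(z_i)/b$. Put $T_p=\ZZ^q\cap pP$. By the first fact above, it suffices to prove that
$$
\dim_\kk(V_p)\;\le\;\ell_A\cdot\#T_p\;\le\;F_A(\bn)\,(p+c)^q\qquad\text{for all }p\ge1.
$$
The left inequality holds because the values of $V_p$ lie in $T_p$ and its leaves have dimension at most $\ell_A$.

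For the right inequality, let $T\subset T_p$ be finite, and fix $h$ and $a_0$ with $\dim_\kk(V_h[a_0])=\ell_A$. For $a\in T$, the point $a/p$ is a rational point in the convex hull of rational points, so
$$a/p=\sum_i\lambda_i\,\nu(v_i)/p_i$$
for some $0\ne v_i\in V_{p_i}$ and rational $\lambda_i\ge0$ with sum one. If $n$ is sufficiently divisible, then $\prod_iv_i^{np\lambda_i/p_i}$ is an element of $V_{np}$ with value $na$. Multiplication by it embeds $V_h[a_0]$ in $V_{np+h}[a_0+na]$. Lemma~\ref{lem_cube} with $E=V_{np+h}$ now gives
$$
\dim_\kk\big(V_{n(p+c)+h}\big)\;\ge\; n^q\,\ell_A\cdot\#T
$$
for all sufficiently divisible $n$. Divide by $n^q$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The limit exists by Theorem~\ref{thm_limit}, and (i) is Proposition~\ref{prop_fiber}. For (ii), write $\Delta_x=\Delta(A)_x$. These closed convex sets contain $0$, because $(0,\ee_i)\in\Gamma_A$. They satisfy $\Delta_x+\Delta_y\subset\Delta_{x+y}$ and $\Delta_{\lambda x}=\lambda\Delta_x$ for $\lambda>0$. In particular they increase with $x$, so they are all compact by Proposition~\ref{prop_volume}. Thus $\Phi(x)=\ell_A\cdot\vol(\Delta_x)$ is finite, increasing and homogeneous of degree $q$, and it extends $F_A$. The Brunn-Minkowski inequality gives the stated inequality.

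For continuity, fix $x\in\RR^s_{\ge0}$ and $0<\varepsilon<1$, and put $\mathbf 1=(1,\ldots,1)$. Every $y\in\RR^s_{\ge0}$ near $x$ satisfies $(1-\varepsilon)x\le y\le x+\varepsilon\mathbf 1$, whence
$$
(1-\varepsilon)^q\,\Phi(x)\;\le\;\Phi(y)\;\le\;\Phi(x+\varepsilon\mathbf 1).
$$
Both bounds tend to $\Phi(x)$ as $\varepsilon\to0$, because $\Delta(A)$ is closed and hence $\bigcap_\varepsilon\Delta_{x+\varepsilon\mathbf 1}=\Delta_x$. The extension is unique because the rays through $\ZZ_+^s$ are dense in $\RR^s_{\ge0}$.
\end{proof}

\section{Multigraded algebras with decomposable grading}\label{sec_decomp}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We use Setup~\ref{setup_A} and write $G_p=G_{\widetilde A_{[p]}}$. Division by $f^{p\bm}$ identifies $[\widetilde A_{[p]}]_\bm$ with
$$
E_p(\bm)=V(p\ee_1)^{m_1}\cdots V(p\ee_s)^{m_s}\subset V(p\bm).
$$
Fix $\bn\in\ZZ_+^s$. Since $\dim_\kk(E_p(n\bn))=O(n^q)$, Theorem~\ref{thm_hilb} shows that the Hilbert polynomial of $\widetilde A_{[p]}$ has degree at most $q$. So $G_p$ has non-negative coefficients, and
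\begin{equation}\label{eq_upperG}
G_p(\bn)=\lim_{n\to\infty}\frac{\dim_\kk(E_p(n\bn))}{n^q}\;\le\;p^qF_A(\bn).
\end{equation}

For a lower bound, apply Section~\ref{sec_single} to the spaces $V_u=V(u\bn)$, with the corresponding constant $c$. Put $N=n_1\cdots n_s$, and for large $p$ put $u=\lfloor p/N\rfloor-c$. As $(u+c)N\le p$, we have $V\big((u+c)n_i\ee_i\big)^{N/n_i}\subset V(p\ee_i)$. The grading is decomposable, so
$$
(V_{u+c})^N=\prod_{i=1}^sV\big((u+c)n_i\ee_i\big)^N\subset\prod_{i=1}^sV(p\ee_i)^{n_i}=E_p(\bn).
$$
Taking $n$-th powers and using Proposition~\ref{prop_dilation}, we get $\dim_\kk(E_p(n\bn))\ge(Nn)^q\dim_\kk(V_u)$. Hence
$$
\frac{G_p(\bn)}{p^q}\;\ge\;\Big(\frac{Nu}{p}\Big)^q\,\frac{\dim_\kk(V_u)}{u^q}\;\longrightarrow\;F_A(\bn)\qquad\text{as }p\to\infty.
$$
Together with \eqref{eq_upperG}, this shows that $F_A(\bn)$ is both the limit and the supremum of $G_p(\bn)/p^q$.

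We finish as in \cite{CMM}. The coefficients of a form of degree $q$ are fixed linear combinations of its values at finitely many points of $\ZZ_+^s$. So the forms $G_p/p^q$ converge coefficientwise to a form $G_A$ with non-negative coefficients, and $G_A=F_A$ on $\ZZ_+^s$. Since $F_A>0$, this form is non-zero, and so it has degree $q$.
\end{proof}

\section{Multigraded linear series}\label{sec_series}

It remains to check that section rings are of almost integral type. The argument is the standard one of \cite[Theorem 3.7]{KK} and \cite[Section 7]{CMM}.

\begin{proof}[Proof of Theorem~\ref{thmD}]
View all spaces of sections inside $R=\kk(X)$. Pulling back along a birational morphism can only enlarge them, so by Chow's lemma we may assume that $X$ is projective. Choose a very ample divisor $H$ such that each $\OO(H-D_i)$ has a non-zero section $g_i\in R$. Then
$$
g_1^{n_1}\cdots g_s^{n_s}\cdot H^0\Big(X,\OO\Big(\sum_in_iD_i\Big)\Big)\subset H^0\big(X,\OO(|\bn|H)\big).
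$$
The section ring of $H$ is finitely generated over the field $\kk'=H^0(X,\OO_X)$, which is finite over $\kk$. Let $U\subset R$ be the $\kk'$-span of $1$ and a finite set of homogeneous generators. Then $H^0(X,\OO(nH))\subset U^n$ for $n\ge1$. Consequently $W$ lies in $\kk'[g_1^{-1}Ut_1,\ldots,g_s^{-1}Ut_s]$, which is of integral type. Theorems~\ref{thmB} and \ref{thmC} therefore apply to $W$.
\end{proof}

\end{document}
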